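# Sharp contrast thresholds for the protection of nonlinear topological modes in granular chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the topological modes of a dimerized granular chain withstand disorder and Hertzian nonlinearity acting together. Call a mode protected if, under every sufficiently weak disorder, it continues to a small periodic vibration that is linearly stable. We prove that protection is decided by the ratio $r$ of hard to soft contact stiffness. The boundary mode is protected exactly when $r>7$. The hard-hard interface mode is protected exactly when $r>r_*\approx20.7$, an explicit algebraic number. The soft-soft interface mode is never protected. Above the thresholds we give explicit tolerances for arbitrary errors in all contacts and masses. At or below them, arbitrarily weak disorder can cause exponential instability at arbitrarily small amplitude.

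## Introduction

Band topology offers a way to confine vibrations to the edges and interfaces of a structure. The simplest example is the mechanical version of the Su-Schrieffer-Heeger dimer [1]. Chaunsali *et al.* [2] built it from a stack of cylinders whose contact angles set the stiffnesses. They observed a boundary mode and two interface modes, derived the interface frequencies, and tested robustness against local perturbations. Their study was linear, and they proposed the nonlinear problem for future work. That problem matters because a vibrating Hertzian contact modulates its own stiffness, which can amplify other waves in the chain.

The linear theory has since been extended to strong disorder [3], and interface modes have been analyzed rigorously in periodic and aperiodic dimers [4,5]. Existence results for nonlinear periodic states are also available [6,7]. The stability of nonlinear topological modes has mostly been studied by computing Floquet multipliers of finite chains [8–10]. The closest work is Ref. [8], which treats an on-site cubic nonlinearity. It finds a stable window numerically, estimates its edge from the overlap of Floquet bands, and tests it on samples of disorder. General stability results rest on Krein theory [11,12], and typically use weak coupling or a phonon spectrum separated from the multiplier $+1$ [12,13]. In a granular chain, the acoustic band reaches $+1$. To our knowledge, no necessary and sufficient condition for stability under all weak disorder has been given for these modes.

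Here we obtain such a condition for each of the three modes of Ref. [2], using the full Hertz law. Stability follows from a conserved quadratic form that includes the acoustic band. Instability follows from two resonances, whose couplings we prove to be nonzero. All results are analytical, and the proofs are in the Supplemental Material (Secs. S1–S8).

## Model and theoretical setup

Particle $n$ has mass $m_n$, displacement $u_n$ and velocity $v_n$. Contact $n$ joins particles $n-1$ and $n$. In units of the static load, it carries the force
$$1+f_n=\beta_n[\delta_n+u_{n-1}-u_n]^{3/2},$$
where $\delta_n$ is the static compression. Its linear stiffness is $K_n=\frac32\beta_n\delta_n^{1/2}$. The variable $x_n=K_n(u_{n-1}-u_n)$ equals $g(f_n)$, where
$$g(f)=\tfrac32\big[(1+f)^{2/3}-1\big]=f-f^2/6+O(f^3).$$
Newton's law $m_n\dot v_n=f_n-f_{n+1}$ gives
$$\partial_t^2g(f)=-Af,\qquad (Af)_n=K_n\Big[\frac{f_n-f_{n-1}}{m_{n-1}}+\frac{f_n-f_{n+1}}{m_n}\Big].\tag{1}$$
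The operator $A$ is self-adjoint for $\langle x,y\rangle=\sum\bar x_ny_n/K_n$, and its spectrum consists of the squared linear frequencies. Products of sequences are taken site by site. States $Z=(x,v)$ carry the energy norm $\|Z\|^2=\langle x,x\rangle+\sum m_n|v_n|^2$.

An *ordered* chain has unit masses and alternating stiffnesses $h=r/(1+r)$ and $s=1/(1+r)$, with contrast $r>1$. We consider three infinite configurations.

- **Boundary (B):** particle 0 is fixed ($m_0=\infty$), and $K_1,K_2,\ldots=h,s,h,s,\ldots$
- **Hard-hard (HH):** the same sequence is extended to all $n$ by $K_{1-n}=K_n$.
- **Soft-soft (SS):** HH with $h$ and $s$ exchanged.

A disordered chain has its stiffnesses multiplied by arbitrary factors $k_n$, and has arbitrary masses. We measure the disorder by
$$\rho^2=\frac{\sup k_n}{\inf k_n}\,\frac{\sup m_n}{\inf m_n},$$
omitting the fixed particle. No symmetry or statistical law is assumed.

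Let $\phi$ be the linear gap mode and $\Omega$ its frequency. A *continuation* is a family $Z_\varepsilon$ of exact solutions of period $T_\varepsilon=2\pi/\Omega_\varepsilon$ such that
$$f=\varepsilon\phi\cos\Omega_\varepsilon t+O(\varepsilon^2)\ \text{ in }\ell^2,\qquad \Omega_\varepsilon=\Omega+O(\varepsilon^2).\tag{2}$$
It is *stable* if every solution $Y$ of the equations linearized about it obeys
$$\operatorname{dist}\big(Y(t),\operatorname{span}\dot Z_\varepsilon(t)\big)\le C\|Y(0)\|\quad\text{for all }t.\tag{3}$$
This allows only a drift of the phase. It is *unstable* if it has a Floquet multiplier of modulus greater than one, with a finite-energy eigenvector.

The mode is *protected* at contrast $r$ if there is $\rho_0>1$ such that every chain with $\rho\le\rho_0$ has a continuation that is stable for all small $\varepsilon>0$.

## Results and discussions

Let $a_*\approx0.3036$ be the root in $(0,1)$ of $a^3+9a^2-16a+4=0$, and put $r_*=2/a_*^2-1\approx20.70$.

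**Theorem.** *The boundary mode is protected if and only if $r>7$. The hard-hard mode is protected if and only if $r>r_*$. The soft-soft mode is not protected for any $r$.*

We now describe the mechanisms and give the quantitative statements from which the theorem follows.

### Spectrum and nonlinear modes in infinite lattice

The ordered chains have acoustic frequencies $[0,a]$ and optical frequencies $[b,\sqrt2]$, where $a=\sqrt{2s}$ and $b=\sqrt{2h}$. Each has one gap mode, with the frequency found in Ref. [2]:
$$\Omega^2=1\quad(\text{B, HH}),\qquad \Omega^2=\tfrac12\big(3-\sqrt{9-32hs}\big)\quad(\text{SS}).$$
The HH chain has one more localized mode, $\psi$, above the optical band. Its frequency $U$ satisfies
$$U^2=\tfrac12\big(3+\sqrt{9-32hs}\big).$$
In suitable units, disorder moves every frequency by a factor between $1$ and $\rho$ (Sec. S1). The linear gap mode therefore survives weak disorder at every contrast. It has an exponentially localized continuation whenever the harmonics $2\Omega,3\Omega,\ldots$ avoid the spectrum (Sec. S2). This always holds for weakly disordered B and HH chains.

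### Threshold for boundary mode

For $r>7$, the acoustic band lies below $\Omega/2$. The continuation is then stable for every chain with $\rho\le\rho_0$, provided that
$$\rho_0^2<\tfrac18\min(r+1,\,9).\tag{4}$$
The allowed amplitude range and the constant in Eq. (3) depend only on $r$ and $\rho_0$ (Sec. S3). For example, with equal masses and $r\ge8$, every stiffness may have an arbitrary error of up to $\pm5.8\%$.

For $r<7$, the frequency $\Omega/2$ lies inside the acoustic band. Arbitrarily weak stiffness disorder can trap a sound wave at exactly this frequency, and the boundary mode then amplifies it parametrically. The growth rate is at least $c\varepsilon$ for all small $\varepsilon$, where $c>0$ depends on the chain (Secs. S4–S6).

The construction works for a dense set of $r$ in $(1,7)$. A small change of $r$ is itself a weak disorder, so protection fails for every $r\le7$.

### Topological defects and their thresholds

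The same construction destabilizes the HH mode for $r\le7$. For the SS mode, $\Omega/2$ is inside the acoustic band at every contrast. Hence, at every $r$, there are arbitrarily weakly disordered SS chains in which any continuation is unstable.

The HH mode has a second decay channel. Its second harmonic can feed the upper mode together with a sound wave of frequency $2-U$. This requires $U+a>2$, which is equivalent to $r<r_*$.

This channel needs no disorder. For every $r\in[7,r_*)$, except possibly the single value near $9.3$ where $U+b=3$, the ordered infinite chain has a symmetry-breaking instability. Its growth rate is (Sec. S7)
$$\Gamma=c(r)\,\varepsilon^4+O(\varepsilon^5),\qquad c(r)>0.\tag{5}$$
It is a collision of a localized mode with a band, a type seen numerically in Refs. [8,14], and it differs from finite-size instabilities [15]. By density, protection fails for all $r\le r_*$.

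For $r>r_*$ both channels are closed. The HH continuation is then stable, again uniformly over all chains with $\rho\le\rho_0$, provided that
$$\rho_0<\min\Big(\frac{2}{U+a},\ \frac{U+b}{3}\Big).\tag{6}$$
The right side exceeds one for every $r>r_*$.

The unstable chains are not isolated examples. Take B or HH at or below its threshold, with independent $k_n$ uniform on any sufficiently small interval around 1. At each sufficiently small amplitude, the continuation is unstable with positive probability (Sec. S8).

The two interface frequencies reported in Ref. [2], 11.80 and 12.18 kHz, correspond to $r\approx1.4$. This is well below both thresholds. It does not conflict with the measurements, which were made on a short, damped chain in the linear regime.

## Conclusions

We have found exactly which contrasts protect the three topological modes of a Hertzian dimer against disorder and nonlinearity together. The Zak phase is the same for every $r>1$, so it cannot detect these thresholds. They are set by resonances with sound, and they differ between two interfaces that join the same pair of bulk phases.

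The results concern linear stability of small vibrations in undamped infinite chains. The thresholds in $r$ are sharp, while the tolerances (4) and (6) are only shown to be sufficient. Large amplitudes, nonlinear stability for all times, and the probability of instability in a typical sample remain open.

## Supplemental Material

### S1. Linear spectrum

In an ordered chain, $Ay=\lambda y$ reads
$$y_{n+1}+y_{n-1}=p_ny_n,\qquad p_n=2-\lambda/K_n.\tag{7}$$
The bands are given by $0\le p_1p_2\le4$. An interface splits into an even sector, $y_0=y_1$, and an odd sector, $y_0=-y_1$. The B chain is the even sector of HH.

A decaying solution satisfies $y_{n+2}=\zeta y_n$ for $n\ge0$, with $|\zeta|<1$. Equation (7) at $n=1,2$ then gives, for $(y_1,y_2,\ldots)$,
$$\text{even: }(1,\zeta,\zeta,\zeta^2,\zeta^2,\ldots),\qquad \zeta=-K_2/K_1,\quad\lambda=1;$$
$$\text{odd: }(1,-\zeta,\zeta,-\zeta^2,\zeta^2,\ldots),\qquad \lambda=K_1(3+\zeta)=K_2(3+1/\zeta).$$
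The even solution decays only if $K_1=h$. In the odd case,
$$K_1\zeta^2+3(K_1-K_2)\zeta-K_2=0,\qquad \lambda^2-3\lambda+8hs=0.\tag{8}$$
Evaluating the first polynomial at $-1,0,1$ shows that it has exactly one root in $(-1,1)$. For HH this root is positive, so $\lambda=U^2$. For SS it is negative, so $\lambda=\Omega^2\in(2s,3s)$.

**The threshold.** The only root above 1 of $X^4-3X^2+2a^2(2-a^2)$ is $U$. At $X=2-a$ this polynomial equals
$$(1-a)(a^3+9a^2-16a+4).$$
The cubic is convex on $[0,1]$, with end values $4$ and $-2$. Thus $U+a-2$ has the sign of $a-a_*$, which is the sign of $r_*-r$. Also, $U$ and $b$ increase with $r$, and $U+b$ crosses 3 between $r=9$ and $r=10$.

**Disorder.** Choose units with $\inf k_n=\sup m_n=1$. Suppose a bounded operator $L\ge0$ has a spectral gap $(\lambda_1,\lambda_2)$, and let $1\le P\le\bar p$. For $\bar p\lambda_1<\lambda<\lambda_2$, the operator $\lambda P^{-1}$ differs from the midpoint of the gap by less than half its width. Hence
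$$P^{1/2}LP^{1/2}-\lambda=P^{1/2}(L-\lambda P^{-1})P^{1/2}$$
is invertible. The top of the spectrum grows by at most the factor $\bar p$.

Now $A$ is similar to $BB^*$, where $B=k^{1/2}B_0m^{-1/2}$ and $B_0$ is the weighted difference operator of the ordered chain. The operators $BB^*$ and $B^*B$ have the same nonzero spectrum. Apply the observation first with $P=m^{-1}$ and then with $P=k$. Every disordered frequency lies in $[\omega,\rho\omega]$ for some ordered frequency $\omega$.

Along the deformation $(k^t,m^t)$, $0\le t\le1$, isolated spectral projections keep their rank. An isolated interval arising from a localized mode therefore contains exactly one simple eigenfrequency.

### S2. Nonlinear continuation

We use a Lyapunov-center argument. Strain or force variables remove the acoustic obstruction, as in Refs. [16,17].

Seek $f=\sum_{j\ge1}f^{(j)}\cos j\tau$, with $\tau=\omega t$ and $\sum\|f^{(j)}\|<\infty$. With constant terms included, such series form a Banach algebra, so $N(f)=g(f)-f$ is analytic near zero. The time average of Eq. (1) holds automatically. The other harmonics read
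$$\big[A/(j\omega)^2-1\big]f^{(j)}=N(f)^{(j)},\qquad j\ge1.$$
Put $f=\varepsilon(\phi\cos\tau+\tilde f)$ with $\|\phi\|=1$ and $\tilde f^{(1)}\perp\phi$, and divide by $\varepsilon$. At $\varepsilon=0$, the derivative in $(\tilde f,\omega)$ is
$$(\tilde f,\omega')\mapsto\sum_j\big[A/(j\Omega)^2-1\big]\tilde f^{(j)}\cos j\tau-2(\omega'/\Omega)\,\phi\cos\tau.$$
It is invertible if $\Omega$ is simple and isolated and its higher harmonics avoid the spectrum. The implicit function theorem gives a locally unique analytic branch. Its constants depend only on these spectral distances and on bounds for $K_n$ and $m_n$.

Write $G(z)=z(A-z)^{-1}$. The quadratic term has no first harmonic, so $\Omega_\varepsilon=\Omega+O(\varepsilon^2)$ and
$$f=\varepsilon\phi\cos\tau-\tfrac{\varepsilon^2}{12}\big[G(4\Omega^2)\phi^2\big]\cos2\tau+O(\varepsilon^3).\tag{9}$$
The velocities are the zero-mean time integrals of $(f_n-f_{n+1})/m_n$.

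Conjugation by $e^{\kappa|n|}$ changes $A$ by $O(\kappa)$. The argument therefore also holds in exponentially weighted spaces with small $\kappa$. In the ordered HH chain, uniqueness makes $f$ even.

### S3. A conserved quadratic form

Assume Eq. (4) or (6), and measure frequencies in units of the actual gap frequency. Section S1 gives the following, with uniform margins at all open endpoints.

1. Acoustic frequencies lie in $[0,\frac12)$, and optical frequencies lie in $(1,\frac32)$.
2. For HH, the upper frequency lies in $(\frac32,2)$. Its sum with an acoustic frequency is below 2, and its sum with an optical frequency lies in $(3,4)$.

For B, Eq. (4) says that $\rho a<\frac12$ and $\rho\sqrt2<\frac32$, and $b>\sqrt7/2>\rho$. For HH, Eq. (6) says that $\rho(U+a)<2$ and $(U+b)/\rho>3$. Since $b<\sqrt2<U<\sqrt3$, these imply $U/\rho>\frac32$, $\rho a<\frac12$, $b/\rho>1$ and $\rho\sqrt2<\frac32$.

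**Hamiltonian structure.** The equations of motion are $\dot Z=J\nabla E$, where $\nabla E=(f,v)$ and
$$J(x,v)_n=\big(K_n(v_{n-1}-v_n),\ (x_n-x_{n+1})/m_n\big).$$
The operator $J$ is bounded and skew-adjoint. It is injective, because nonzero constant sequences are not square summable. The linearized equation is
$$\dot Y=JH(t)Y,\qquad H=\operatorname{diag}\big((1+f)^{1/3},1\big).$$
Let $\Phi(t)$ be its propagator, and put $M=\Phi(T_\varepsilon)$ and $T=2\pi/\Omega$. Then $M=e^{TJ}+O(\varepsilon)$. Differentiating $\Phi^{-1}J(\Phi^*)^{-1}$ shows that $MJM^*=J$.

By property 1, and property 2 for HH, the spectrum of the unitary operator $e^{TJ}$ stays away from $-1$. The principal logarithm of $M$ is therefore defined. With $F(z)=\log z/(z-1)$, which is analytic at $z=1$, set
$$S=\Big(\int_0^{T_\varepsilon}H\Phi\,dt\Big)F(M).$$
This operator is bounded, and $S=S_0+O(\varepsilon)$. Since $M-1=J\int_0^{T_\varepsilon}H\Phi\,dt$, we have $JS=\log M$. No inverse of $J$ is used, so the acoustic band causes no small denominators.

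From $MJ=J(M^*)^{-1}$ we get $(\log M)J=-J(\log M)^*$, that is, $J(S-S^*)J=0$. Since $J$ is injective with dense range, $S=S^*$. Therefore $M=e^{JS}$ preserves $\langle Y,SY\rangle$.

On the spectral subspace of frequency $\omega$, the operator $S_0$ equals $T(1-l\Omega/\omega)$, where $l$ is the integer nearest to $\omega/\Omega$. It equals $T$ on the whole acoustic part and is uniformly positive on the optical part. It vanishes on the plane of the gap mode and is uniformly negative on the plane of the upper mode.

**Making the form positive.** By property 2, the multipliers of the upper mode are uniformly separated from the rest of the spectrum. Let $\Pi$ be the corresponding Riesz projection of $M$, with $\Pi=0$ for B. Put
$$e=\nabla E(Z_\varepsilon(0))/\varepsilon=(\phi,0)+O(\varepsilon),\qquad \xi=Je=\dot Z_\varepsilon(0)/\varepsilon.$$
Time translation gives $M\xi=\xi$, and energy conservation gives $M^*e=e$. Hence $M$ preserves
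$$Q(Y)=\langle Y,SY\rangle-2\langle\Pi Y,S\Pi Y\rangle+|\langle e,Y\rangle|^2.$$
We have $JS\xi=(\log M)\xi=0$, so $S\xi=0$. Also $\Pi\xi=0$ and $\langle e,\xi\rangle=0$. Thus $Q$ is unchanged by adding multiples of $\xi$.

At $\varepsilon=0$, the form $Q$ is uniformly positive on the orthogonal complement of $\xi_0=J(\phi,0)$. Both $Q$ and $\xi$ change by $O(\varepsilon)$. Subtracting from $Y$ the multiple of $\xi$ that makes it orthogonal to $\xi_0$, we obtain
$$c\operatorname{dist}(Y,\operatorname{span}\xi)^2\le Q(Y)\le C\|Y\|^2.$$
Conservation of $Q$ proves Eq. (3) at multiples of the period. Within one period, $\Phi(t)$ is uniformly bounded and maps $\dot Z_\varepsilon(0)$ to $\dot Z_\varepsilon(t)$. This proves Eq. (3) for all $t$. ∎

### S4. Subharmonic instability

We use a simple form of the operator Rouché principle [18].

**(R)** Let analytic operator functions $F_i$ converge locally uniformly in norm to $F$. If $F$ has an isolated point of non-invertibility, then for large $i$ each $F_i$ is non-invertible somewhere near that point.

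Otherwise, the maximum principle would bound $F_i^{-1}$ uniformly on a small disc, and the limit would be invertible at its center.

**Lemma.** *Suppose $A\chi=(\Omega/2)^2\chi$, where $\chi\in\ell^2$ is real and $\langle\phi,\chi^2\rangle\ne0$. Then every continuation has a multiplier of modulus at least $1+c\varepsilon$ for all small $\varepsilon>0$.*

*Proof.* Put $M_0=e^{TJ}$. By Eq. (2), $M=M_0(1+\varepsilon JW+O(\varepsilon^2))$, where
$$W=\int_0^Te^{-tJ}\operatorname{diag}\big(\tfrac13\phi\cos\Omega t,\,0\big)\,e^{tJ}dt$$
is compact. Let $P$ be the orthogonal projection on $\ker(M_0+1)$.

For $z=-(1+\varepsilon\gamma)$ with $\operatorname{Re}\gamma>0$, the operator $\varepsilon(M_0-z)^{-1}M_0$ has norm at most $1/\operatorname{Re}\gamma$. By the spectral theorem it converges strongly to $-P/\gamma$. Compactness of $W$ gives
$$(M_0-z)^{-1}(M-z)\to1-PJW/\gamma$$
in norm, locally uniformly in $\gamma$. By (R), it suffices to find an eigenvalue of $PJWP$ with positive real part. The resulting spectral point of $M$ is an eigenvalue, because $M-e^{T_\varepsilon J}$ is compact.

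The range of $P$ comes from those $\nu_j=(j+\frac12)\Omega$, $j\ge0$, that are eigenfrequencies. There are finitely many, and each is simple because the Wronskian is constant. Let $\chi^{(j)}$ be the real normalized eigenvectors, and define
$$X_j=(\chi^{(j)},0),\qquad Y_j=JX_j/\nu_j,\qquad c_{ij}=\tfrac{T}{12}\langle\phi,\chi^{(i)}\chi^{(j)}\rangle.$$
The first components of $e^{tJ}X_j$ and $e^{tJ}Y_j$ are $\chi^{(j)}\cos\nu_jt$ and $-\chi^{(j)}\sin\nu_jt$. Integration gives $\langle X_i,WY_j\rangle=0$ and
$$\langle X_i,WX_j\rangle=c_{ij}(\delta_{|i-j|,1}+\delta_{i+j,0}),\qquad \langle Y_i,WY_j\rangle=c_{ij}(\delta_{|i-j|,1}-\delta_{i+j,0}).$$
Take $\sigma_j=(-1)^j\operatorname{sgn}c_{00}$ and $V_j=X_j+\sigma_jY_j$. Then
$$PJWV_j=\delta_{j0}\,\nu_0|c_{00}|V_0+\sum_{|i-j|=1}\sigma_i\nu_ic_{ij}V_i.$$
The span of the $V_j$ is invariant, and the trace on it is $\nu_0|c_{00}|>0$. Some eigenvalue therefore has positive real part. ∎

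### S5. Weak disorder that traps the subharmonic

Consider an ordered chain in which $\lambda_0=\Omega^2/4$ lies in $(0,2s)$. Suppose Eq. (7) has a real solution $\chi^0$ at $\lambda_0$ with $\langle\phi,(\chi^0)^2\rangle\ne0$. For B, it must also satisfy the boundary condition. We construct arbitrarily weak disorder to which the Lemma applies, in the spirit of von Neumann and Wigner [19].

Take $\lambda$ in a small closed interval around $\lambda_0$, and start from the values of $\chi^0$ at $n=0,1$. Leave the contacts with $1\le n\le L$ unchanged. For $n>L$, adjust $K_n$ so that $p_n$ becomes $p_n+\tau_n$. Using the unperturbed $p_n\in(0,2)$, define
$$I_n=p_n\chi_n^2+p_{n+1}\chi_{n+1}^2-p_np_{n+1}\chi_n\chi_{n+1},\qquad D_n=\frac{\chi_n(p_n\chi_n-2\chi_{n-1})}{I_{n-1}}.$$
The form $I_n$ is positive definite, so $D_n$ is bounded. Since $p_{n+1}=p_{n-1}$,
$$I_n-I_{n-1}=p_{n+1}\tau_n\chi_n(\chi_{n+1}-\chi_{n-1}).$$
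Choose $\tau_n=-\eta D_n$ recursively, with $\eta>0$ small. Then $\rho=1+O(\eta)$ and
$$I_n/I_{n-1}=1-\eta\,p_{n+1}D_n^2\big(1-\eta\chi_n^2/I_{n-1}\big).$$

At $\eta=0$, the numbers $D_n$ and $D_{n+1}$ cannot both vanish. If $\chi_n=0$, then $D_{n+1}\ne0$. If $\chi_n\ne0$, their joint vanishing would force $p_np_{n+1}=4$. By compactness, $D_n^2+D_{n+1}^2\ge c>0$ for small $\eta$. Thus $\chi$ decays exponentially and is bounded uniformly in $L$. For an interface, we treat the left half in the same way.

It remains to match $\lambda$ to the perturbed gap frequency $\Omega_L(\lambda)$. Each $K_n$ is continuous in $\lambda$, so $A$ is strongly continuous. The gap mode at one value of $\lambda$ is then an approximate eigenvector at nearby values. Since the gap contains a single eigenvalue (Sec. S1), $\Omega_L$ is continuous.

The ordered $\phi$ is also an approximate eigenvector, with error $O(e^{-\kappa L})$. Hence $\Omega_L-\Omega$ and $\|\phi_L-\phi\|$ are $O(e^{-\kappa L})$. For large $L$, the intermediate value theorem gives $\lambda_L=\Omega_L(\lambda_L)^2/4$, with $\lambda_L\to\lambda_0$.

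At fixed $\eta$, we have $\chi\to\chi^0$ pointwise and boundedly, and $\|\chi^2\|=O(\sqrt L)$. Therefore $\langle\phi_L,\chi^2\rangle\to\langle\phi,(\chi^0)^2\rangle\ne0$, and the Lemma applies for large $L$. ∎

### S6. The subharmonic coupling is nonzero

In this section and the next we normalize $\phi_1=\psi_1=1$, which only rescales $\varepsilon$. Let $\chi^\pm$ solve Eq. (7) with $\chi_1=1$ and $\chi_0=\pm1$. For $0\le\lambda\le2s$,
$$|\chi_n^\pm|\le2n-1,\qquad n\ge1.\tag{10}$$
To see this, write $p_1p_2=4\cos^2\theta$. The solution with initial values $(0,1)$ equals $\sin n\theta/\sin\theta$ at odd $n$ and $p_1\sin n\theta/\sin2\theta$ at even $n$. It is bounded by $n$. Shifting by one site bounds the solution with initial values $(1,0)$ by $n-1$.

The couplings below are real-analytic in $r$ while $\lambda_0$ is inside the acoustic band. Indeed, for nearby complex $r$, the growth rate of $\chi^\pm$ is smaller than half the decay rate of $\phi$. One nonzero limit therefore shows that the zeros of a coupling are isolated.

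**B and HH, $1<r<7$.** Take $\chi^0=\chi^+$. At $r=7$ we have $p_1=12/7$ and $p_2=0$. This gives $|\chi_{2j+1}|=1$ and, for $j\ge1$, $|\chi_{2j}|=(12j-7)/7$. By Eq. (10) and dominated convergence, as $r\to7$,
$$h\sum_{n\ge1}\frac{\phi_n\chi_n^2}{K_n}\to\sum_{j\ge0}\big(-\tfrac17\big)^j+\tfrac17\sum_{j\ge1}\big(-\tfrac17\big)^j(12j-7)^2=\tfrac78+\tfrac1{16}\ne0.$$

**SS, $r>1$.** Here $\lambda_0<3s/4$ and $\phi$ is odd. Take $\chi^0=\chi^++\chi^-$, so that
$$\langle\phi,(\chi^0)^2\rangle=4\sum_{n\ge1}\phi_n\chi_n^+\chi_n^-/K_n.$$
As $r\to\infty$, we have $\zeta\to-\frac13$, $p_1\to\frac43$ and $p_2\to2$. After multiplication by $s$, only odd sites contribute.

On those sites, $\chi^\pm$ obey $X_{j+1}=\frac23X_j-X_{j-1}$, starting from $(1,-\frac13)$ and $(1,\frac{11}3)$. Their products have the generating function
$$\sum_{j\ge0}t^j\chi^+_{2j+1}\chi^-_{2j+1}=\frac{1-\frac23t-3t^2}{1+\frac59t-\frac59t^2-t^3}.$$
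At $t=-\frac13$ this equals $9/8\ne0$.

Section S5 thus applies to a dense set of contrasts in each stated range. ∎

### S7. Instability of the ordered hard-hard chain

Let $7\le r<r_*$ and $U+b\ne3$. The argument is a Floquet version of the golden rule for an embedded mode of negative energy [20].

Odd force perturbations obey $\partial_t^2[(1+w)y]=-Ay$ on $n\ge1$, where $w=(1+f)^{-1/3}-1$. By Eq. (9), the complex Fourier coefficients of $w$ satisfy $w^{(0)}=O(\varepsilon^2)$ and
$$w^{(\pm1)}=-\tfrac\varepsilon6\phi+O(\varepsilon^3),\qquad w^{(\pm2)}=\tfrac{\varepsilon^2}{72}[4+G(4)]\phi^2+O(\varepsilon^3).$$
The remaining coefficients are $O(\varepsilon^3)$ in total. Seek $y=\sum_{j\in\mathbb Z}y^{(j)}e^{i\omega_jt}$, with $\omega_j=\omega+j\Omega_\varepsilon$ and $\omega$ near $U$. Growth means $\operatorname{Im}\omega<0$. The equations become
$$y^{(j)}=G(\omega_j^2)(wy)^{(j)}.\tag{11}$$

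**Open channels.** In this range of $r$, we have $1.63<U<1.70$. The channel $j=-2$ lies inside the acoustic band. The channel $j=-3$ lies either in the gap or inside the optical band. All other channels avoid the spectrum, apart from the pole at $j=0$ due to $\psi$. Every channel in a band has negative frequency, so $\omega_j^2$ approaches the band from above as $\operatorname{Im}\omega\uparrow0$.

The half-line Green function is the product of $\chi^-$ and the decaying Bloch solution, divided by their Wronskian. Inside a band the Wronskian is nonzero, since a Bloch wave is not proportional to a real solution. Hence $G$ continues analytically across the band, as a map from sequences with weight $e^{\kappa n}$ to sequences with weight $e^{-\kappa n}$. On the band,
$$\operatorname{Im}\langle V,G(\lambda+i0)V\rangle=c_\lambda|\langle\chi^-,V\rangle|^2,\qquad c_\lambda>0.\tag{12}$$

**Reduction to one equation.** Let $\tilde G$ act as the continued $G(\omega_j^2)$ in each channel, with the $\psi$ component removed at $j=0$. These operators are bounded uniformly in $j$. Let $\Psi$ be the vector with $\psi$ in channel 0 and zero elsewhere.

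Since $w$ is exponentially localized, $\tilde Gw$ has norm $O(\varepsilon)$ on absolutely summable Fourier series with spatial weight $e^{-\kappa n}$, for small $\kappa$. Define $y=(1-\tilde Gw)^{-1}\Psi$ and $V=wy$. Then Eq. (11) holds exactly when
$$U^2/\omega^2-1=\Sigma(\omega),\qquad \Sigma=\langle\Psi,V\rangle/\|\psi\|^2.\tag{13}$$
The function $\Sigma$ is analytic and $O(\varepsilon^2)$ on a fixed disc around $U$. By Rouché's theorem there is a root $\omega=U+O(\varepsilon^2)$. Expanding Eq. (13) about $\operatorname{Re}\omega$ and taking imaginary parts gives
$$\operatorname{Im}\omega=-\tfrac U2\operatorname{Im}\Sigma(\operatorname{Re}\omega)\,[1+O(\varepsilon^2)].\tag{14}$$

Because $w$ is real and $\Psi=y-\tilde GV$, we have $\operatorname{Im}\langle\Psi,V\rangle=\operatorname{Im}\langle V,\tilde GV\rangle$. At real frequency, this is a sum of the nonnegative terms (12) from $j=-2$ and possibly $j=-3$. The Neumann series gives $V^{(-3)}=O(\varepsilon^3)$ and $V^{(-2)}=\varepsilon^2R/72+O(\varepsilon^3)$, where
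$$R=\psi\,[4+G(4)]\phi^2+2\phi\,G(z)(\phi\psi),\qquad z=(U-1)^2.$$

Let $\chi=\chi^-$ at $\lambda=(2-U)^2$. If $\langle\chi,R\rangle\ne0$, then Eq. (14) yields Eq. (5). The root then has $\operatorname{Im}\omega<0$, where all the continued operators are true resolvents. So $y$ is a growing solution of finite energy.

**The coupling is positive.** Put $q=1/r\le\frac17$, and rescale the half-line inner product to have weights $h/K_n$. A prime denotes restriction to $n\ge2$. Since $(h/K_n)\phi_n^2=q^{n-1}$, Eq. (10) gives
$$\|\phi'\|^2\le\tfrac16,\qquad \|\chi\phi\|^2\le\frac{1+6q+q^2}{(1-q)^3}<3,\qquad \|(\chi\phi)'\|^2<2.$$
Equation (8) gives $0<\zeta<q/[3(1-q)]$ for $\psi$. Hence $|\psi_n|\le\frac7{18}|\phi_n|$ for $n\ge2$, where also $|\phi_n|\le\frac17$. These bounds and the Cauchy–Schwarz inequality yield
$$\|\chi\psi\|\le1.15,\qquad\|\phi^2\|\le1.01,\qquad\langle\chi\psi,\phi^2\rangle\ge0.96,$$
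$$\langle\chi\phi,\psi\rangle>0,\qquad\|(\phi-1)\psi\|\le\frac{4}{9\sqrt6}.$$

The sequence $\phi^2$ is even. In that sector $0\le A\le2$, so $2\le4+G(4)\le3$. The first term of $R$ therefore contributes at least
$$\tfrac52(0.96)-\tfrac12(1.15)(1.01)>1.81.$$

The sequence $\phi\psi$ is odd. In that sector the spectrum avoids $(\frac14,\frac74)$, and $0.4<z<0.54$, so $\|G(z)\|\le\frac83$. Split $\phi\psi=\psi+(\phi-1)\psi$. The first piece contributes positively, because $G(z)\psi=z\psi/(U^2-z)$. The second contributes at least
$$-2\cdot\sqrt3\cdot\frac83\cdot\frac4{9\sqrt6}>-1.68.$$
Thus $\langle\chi,R\rangle>0.13$. ∎

### S8. Random disorder

Fix a small interval around 1 for the $k_n$, so that Sec. S2 applies uniformly to B or HH. Fix a small $\varepsilon$. We show that the unstable chains form an open set for site-by-site convergence.

Let a sequence of chains, indexed by $i$, converge site by site. Then $A_i\to A$ strongly, and the gap modes converge as in Sec. S5. The limiting periodic solution solves the equations of chain $i$ up to a residual that tends to zero. The uniform implicit function theorem gives $f_i\to f$ and $T_{\varepsilon,i}\to T_\varepsilon$.

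Use the common coordinates $(x/\sqrt K,\sqrt m\,v)$, and write
$$M-e^{T_\varepsilon J}=\int_0^{T_\varepsilon}e^{(T_\varepsilon-t)J}J\,[H(t)-1]\,\Phi(t)\,dt.$$
The factor $H_i-1$ converges in norm to a compact operator. The other factors and their adjoints converge strongly. Hence $(e^{T_{\varepsilon,i}J_i}-z)^{-1}(M_i-z)$ converges in norm, locally uniformly for $|z|>1$. Multipliers in that region are isolated by the analytic Fredholm theorem, so (R) shows that they persist.

At or below the threshold, Secs. S4–S7 supply a chain within the chosen interval that is unstable for all small $\varepsilon$. A neighborhood of it is specified by open conditions on finitely many $k_n$, and so has positive probability. ∎
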